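\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\trans}{^{\mathrm{\scriptscriptstyle T}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Short Proof of the Infill Limit Theorem for Mat\'ern Maximum Likelihood with Estimated Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a Gaussian process with Mat\'ern covariance is observed in a bounded domain
of dimension at most three, one combination of the variance and the range can be
estimated consistently. Kaufman and Shaby showed that its maximum likelihood
estimator is strongly consistent and asymptotically normal when the two
parameters are fitted jointly. Their proof rests on earlier limit theorems for a
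fixed range, which require the theory of equivalent Gaussian measures and a
lengthy spectral analysis. In this paper we give a short proof that uses
neither. One application of Bessel's inequality shows that, on any design of $n$
points, varying the range over a compact interval changes the estimator by
$O(n^{-2/3})$ in mean. At the true range the estimator is a scaled chi-squared
variable, and the theorem follows. The fixed-range theorems are obtained as
special cases.
\end{abstract}

\section{Introduction}

Covariance parameters in geostatistics are usually fitted to a single
realization of a spatial process, observed within a region that does not grow as
data are added. The dependence between neighbouring observations then
strengthens with the sample size, and the usual large-sample theory for maximum
likelihood does not apply. Even for the most familiar models, the available
proofs are far longer than the simple form of the results would suggest.

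The standard model is a mean zero Gaussian process $\{Z(s), s\in D\subset\R^d\}$
with $\operatorname{cov}\{Z(s),Z(t)\}=\sigma^2K(s-t;\rho,\nu)$, where
\begin{equation}
\label{eqn:matern}
K(x;\rho,\nu)=\frac{(\|x\|/\rho)^\nu}{\Gamma(\nu)2^{\nu-1}}\,
\mathcal{K}_\nu(\|x\|/\rho)
\end{equation}
is the Mat\'ern correlation function and $\mathcal{K}_\nu$ is a modified Bessel
function \citep{Stein1999}. Here $\sigma^2$ is the variance, $\rho$ the range and
$\nu$ the smoothness. For bounded $D$ and $d\le3$, \citet{Zhang2004} showed that
neither $\sigma^2$ nor $\rho$ can be estimated consistently, whereas the
microergodic parameter $c=\sigma^2/\rho^{2\nu}$ can.

\citet[][Theorem 2]{Kaufman2013} proved that joint maximization of the
likelihood gives a strongly consistent and asymptotically normal estimator of
$c$, extending a result of \citet{Ying1991} for $d=1$ and $\nu=1/2$. They
observed that the estimator is monotone in the range, and so lies between two
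estimators computed with the range held fixed. The difficulty is thereby passed
to two earlier theorems. Consistency for a fixed range is due to
\citet{Zhang2004}, and depends on a spectral criterion for equivalence of
Gaussian measures. Asymptotic normality is due to \citet{Du2009} for $d=1$ and
to \citet{Wang2011} for $d\le3$. Wang and Loh diagonalize two covariance
matrices simultaneously and control the eigenvalues by methods going back to
\citet{Ibragimov1978}. This involves constructing a compactly supported function
whose Fourier transform has a prescribed rate of decay, and then smoothing at a
scale that depends on $n$.

Later work has mainly widened the scope of these results. The survey of
\citet{Bachoc2020} sketches the normality proof and cites its technical core.
\citet{Li2022} refines the spectral analysis to allow regression terms and a
slowly growing interval of ranges. \citet{Simas2026} treat unknown smoothness on
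regular grids, and \citet{Castruccio2026} recovers the Mat\'ern limit within a
general theory of efficient estimation.

Our aim is a direct proof of the theorem of \citet{Kaufman2013}. We keep their
monotonicity idea, but use it to compare the estimator with its value at the
true range, whose distribution is known exactly. The error is bounded by a
non-negative quadratic form, so only a mean has to be estimated, and this takes
one integral. No limit theorem under a misspecified range is needed. The outside
facts that we use are the Mat\'ern spectral density, Fourier inversion, Bessel's
inequality, elementary matrix inequalities and standard properties of the normal
and chi-squared distributions.

\section{Asymptotic Theory for Estimation}

\subsection{Preliminaries}

Throughout, $D\subset\R^d$ is bounded, $d\in\{1,2,3\}$, and $\nu>0$ is known. For
each $n$, let $S_n=\{s_1,\ldots,s_n\}$ be a set of distinct points of $D$. These
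sets need not be nested or become dense. We observe
$Z_n=\{Z(s_1),\ldots,Z(s_n)\}\trans$. Probabilities and expectations refer to
the true parameters $(\sigma_0^2,\rho_0)$, and $c_0=\sigma_0^2/\rho_0^{2\nu}$.
For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semi-definite.

Let $\Gamma_n(\rho)$ be the matrix with entries $K(s_j-s_k;\rho,\nu)$, and put
$\Sigma_\rho=\rho^{2\nu}\Gamma_n(\rho)$, suppressing the dependence on $n$. Then
$Z_n\sim N(0,c_0\Sigma_{\rho_0})$. Write $\alpha=\nu+d/2$, and let $v(\omega)$ be
the column vector with entries $\exp(i\omega\trans s_j)$ $(j=1,\ldots,n)$. The
spectral representation of \eqref{eqn:matern} \citep[][Chapter 2]{Stein1999}
gives
\begin{equation}
\label{eqn:spectral}
\Sigma_\rho=\int v(\omega)v(\omega)^*f_\rho(\omega)\dd\omega,
\qquad
f_\rho(\omega)=\frac{\Gamma(\alpha)}{\pi^{d/2}\Gamma(\nu)}\,
(\rho^{-2}+\|\omega\|^2)^{-\alpha},
\end{equation}
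where $*$ denotes the conjugate transpose and integrals are over $\R^d$ unless
otherwise indicated. The matrix $\Sigma_\rho$ is positive definite, since
$f_\rho>0$ and the entries of $v$ are linearly independent functions.

\subsection{Estimation of Covariance Parameters}

Up to a constant factor, the likelihood is
\begin{equation}
\label{eqn:likelihood}
\mathcal{L}_n(\sigma^2,\rho)=(\sigma^2)^{-n/2}|\Gamma_n(\rho)|^{-1/2}
\exp\{-Z_n\trans\Gamma_n(\rho)^{-1}Z_n/(2\sigma^2)\}.
\end{equation}
For given $\rho$ it is largest at $\sigma^2=Z_n\trans\Gamma_n(\rho)^{-1}Z_n/n$.
Any joint maximizer $(\hat\sigma_n^2,\hat\rho_n)$ therefore satisfies
$\hat\sigma_n^2/\hat\rho_n^{2\nu}=\hat c_n(\hat\rho_n)$, where
\[
\hat c_n(\rho)=Z_n\trans\Sigma_\rho^{-1}Z_n/n .
\]

We need two lemmas. The first is the monotonicity property found by
\citet{Kaufman2013}, which can be read off from \eqref{eqn:spectral}.

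\begin{lemma}
\label{lem:monotone}
If $0<\rho_1\le\rho_2$, then $\Sigma_{\rho_1}\preceq\Sigma_{\rho_2}$ and
$\Sigma_{\rho_2}^{-1}\preceq\Sigma_{\rho_1}^{-1}$. In particular,
$\hat c_n(\rho_2)\le\hat c_n(\rho_1)$.
\end{lemma}

\begin{proof}
We have $f_{\rho_1}\le f_{\rho_2}$ in \eqref{eqn:spectral}, and inversion
reverses the ordering of positive definite matrices
\citep[][Corollary 7.7.4]{Horn1985}.
\end{proof}

The second lemma concerns the function
\[
p_\rho(\omega)=f_\rho(\omega)\,v(\omega)^*\Sigma_\rho^{-1}v(\omega),
\]
which describes how the $n$ degrees of freedom in the data are spread over
frequencies. On a bounded domain they cannot accumulate near any one frequency.
Most of them must then lie at high frequencies, where the range has little
effect on $f_\rho$.

\begin{lemma}
\label{lem:density}
For each $\rho>0$ there is a finite constant $M$, depending only on $D$, $\nu$
and $\rho$, such that for every $n$ and every $S_n$,
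\[
\int p_\rho(\omega)\dd\omega=n,
\qquad
0\le p_\rho(\omega)\le M\quad(\omega\in\R^d).
\]
\end{lemma}

\begin{proof}
Write $f=f_\rho$, and let $u_1(\omega),\ldots,u_n(\omega)$ be the entries of
$\Sigma_\rho^{-1/2}v(\omega)$. By \eqref{eqn:spectral}, these functions are
orthonormal in $L^2\{f(\omega)\dd\omega\}$. As $p_\rho=f\sum_j|u_j|^2$, it is
non-negative and has integral $n$.

Fix a real, even, infinitely differentiable function $\chi$ that has compact
support and equals $1$ on $D$. By Fourier inversion,
$\chi(s)=\int\exp(i\eta\trans s)\phi(\eta)\dd\eta$, where $\phi$ is real and
decays faster than any power. Multiplying by $\exp(i\omega\trans s)$ gives
\[
\exp(i\omega\trans s)=\int\exp(i\xi\trans s)\,\phi(\xi-\omega)\dd\xi
\qquad(s\in D).
\]
Each $u_j$ is a linear combination of such exponentials, so
\[
u_j(\omega)=\int u_j(\xi)\,\frac{\phi(\xi-\omega)}{f(\xi)}\,f(\xi)\dd\xi .
\]
Thus $u_j(\omega)$ is the inner product of $u_j$ with the function
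$\phi(\cdot-\omega)/f$, which does not depend on $j$. Bessel's inequality yields
$\sum_j|u_j(\omega)|^2\le\int\phi(\xi-\omega)^2/f(\xi)\dd\xi$, and hence
\[
p_\rho(\omega)\le\int\phi(\eta)^2\frac{f(\omega)}{f(\omega+\eta)}\dd\eta
\le\int\phi(\eta)^2(1+\rho\|\eta\|)^{2\alpha}\dd\eta=M<\infty .
\]
The second inequality holds because, by the triangle inequality in $\R^{d+1}$,
\[
(\rho^{-2}+\|\omega+\eta\|^2)^{1/2}
\le(\rho^{-2}+\|\omega\|^2)^{1/2}+\|\eta\|
\le(\rho^{-2}+\|\omega\|^2)^{1/2}(1+\rho\|\eta\|).\qedhere
\]
\end{proof}

We can now prove the main result. It is Theorem 2 of \citet{Kaufman2013},
without their assumption that the sets $S_n$ increase.

\begin{theorem}
\label{thm:main}
Let $0<\rho_L<\rho_U<\infty$, and suppose that $\sigma_0^2>0$ and
$\rho_0\in[\rho_L,\rho_U]$. If $(\hat\sigma_n^2,\hat\rho_n)$ maximizes
\eqref{eqn:likelihood} over $(0,\infty)\times[\rho_L,\rho_U]$, then as
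$n\to\infty$,
\begin{enumerate}
\item $\hat\sigma_n^2/\hat\rho_n^{2\nu}\to c_0$ almost surely, and
\item $n^{1/2}(\hat\sigma_n^2/\hat\rho_n^{2\nu}-c_0)\to N(0,2c_0^2)$ in
distribution.
\end{enumerate}
\end{theorem}

\begin{proof}
We use subscripts $L$, $0$ and $U$ for $\rho_L$, $\rho_0$ and $\rho_U$, and write
$C$ for constants that do not depend on $n$ or $S_n$.

The variable $n\hat c_n(\rho_0)/c_0$ is chi-squared with $n$ degrees of freedom.
Hence $n^{1/2}\{\hat c_n(\rho_0)-c_0\}\to N(0,2c_0^2)$ in distribution. Also
$E[\{\hat c_n(\rho_0)-c_0\}^4]=12c_0^4(n+4)/n^3$ is summable, so
$\hat c_n(\rho_0)\to c_0$ almost surely. By Lemma \ref{lem:monotone},
\begin{equation}
\label{eqn:sandwich}
|\hat c_n(\hat\rho_n)-\hat c_n(\rho_0)|\le W_n=Z_n\trans AZ_n/n,
\qquad A=\Sigma_L^{-1}-\Sigma_U^{-1}\succeq0 .
\end{equation}
It remains to show that $W_n\to0$ almost surely and $n^{1/2}W_n\to0$ in
probability.

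Since $A\succeq0$ and $\Sigma_0\preceq\Sigma_U$, we have
\begin{align*}
\frac{n}{c_0}E(W_n)=\tr(A\Sigma_0)\le\tr(A\Sigma_U)
&=\tr\{\Sigma_L^{-1}(\Sigma_U-\Sigma_L)\}\\
&=\int\Big\{\frac{f_U(\omega)}{f_L(\omega)}-1\Big\}\,p_L(\omega)\dd\omega,
\end{align*}
the last equality coming from \eqref{eqn:spectral}. By the mean value theorem,
\[
\frac{f_U(\omega)}{f_L(\omega)}-1
=\Big(1+\frac{\rho_L^{-2}-\rho_U^{-2}}{\rho_U^{-2}+\|\omega\|^2}\Big)^{\alpha}-1
\le\frac{C}{1+\|\omega\|^2}.
\]
For $R>0$, we use $p_L\le M$ on $\|\omega\|\le R$ and $\int p_L=n$ on its
complement, both from Lemma \ref{lem:density}. This gives
\begin{equation}
\label{eqn:split}
\int\frac{p_L(\omega)}{1+\|\omega\|^2}\dd\omega
\le M\int_{\|\omega\|\le R}\frac{\mathrm{d}\omega}{1+\|\omega\|^2}+\frac{n}{R^2}.
\end{equation}
For $d\le3$ we have $r^{d-1}\le1+r^2$, so in polar coordinates the last integral
is at most $4\pi R$. Taking $R=n^{1/3}$, we obtain
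\begin{equation}
\label{eqn:mean}
E(W_n)\le Cn^{-2/3}.
\end{equation}

By \eqref{eqn:mean} and Markov's inequality, $n^{1/2}W_n\to0$ in probability.
Finally, as $A\succeq0$, we may write $W_n=\sum_j\lambda_jX_j^2$ with
$\lambda_j\ge0$ and independent standard normal $X_j$. Therefore
\[
E(W_n^2)=\Big(\sum_j\lambda_j\Big)^2+2\sum_j\lambda_j^2
\le3\{E(W_n)\}^2\le Cn^{-4/3}.
\]
This is summable, so $W_n\to0$ almost surely.
\end{proof}

The estimator $\hat\rho_n$ enters only through the fact that it lies in
$[\rho_L,\rho_U]$. Indeed, \eqref{eqn:sandwich} and \eqref{eqn:mean} show that
\[
E\Big\{\sup_{\rho_L\le\rho\le\rho_U}|\hat c_n(\rho)-\hat c_n(\rho_0)|\Big\}
\le Cn^{-2/3},
\]
with one constant for all designs in $D$. Taking $\hat\rho_n$ equal to a constant
$\rho_1$, and an interval containing $\rho_0$ and $\rho_1$, gives the fixed-range
consistency theorem of \citet{Zhang2004} and the fixed-range central limit
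theorem of \citet{Wang2011}.

The ingredients of the proof have precedents. Reduction to a trace of order
$o(n^{1/2})$, and the use of Bessel's inequality in bounding it, appear in
\citet{Wang2011}. The function $p_\rho$ is the ridge leverage function of
\citet{Avron2017} with ridge parameter zero; they compute its integral and bound
it by means of test functions. Reproducing a band-limited function with a smooth
cutoff is a classical device. Combining a pointwise Bessel bound with a known
total mass, as in \eqref{eqn:split}, is the method used by \citet{LiYau1983} for
Dirichlet eigenvalues. \citet[][Theorem 2]{Castruccio2026} states design-free
bounds on Fisher information that are similar in kind to \eqref{eqn:split}. They
are proved in a supplement that we have not examined, and we claim no priority
for Lemma \ref{lem:density} itself. Our contribution is to show that this one
bound, together with monotonicity, gives both parts of Theorem \ref{thm:main}.

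\section{Discussion}

Each assumption has a visible role in the proof. Boundedness of $D$ is needed
only to choose $\chi$, and the dimension matters only in the integral on the
right of \eqref{eqn:split}. Taking $R=n^{1/d}$ there shows that $E(W_n)$ is
$O(n^{-1})$ for $d=1$, $O(n^{-1}\log n)$ for $d=2$, and $O(n^{-2/d})$ for every
$d\ge3$. In the last case, Minkowski's inequality applied to
$W_n=\sum_j\lambda_jX_j^2$ gives $E(W_n^d)\le C\{E(W_n)\}^d=O(n^{-2})$, which is
summable. Part 1 of Theorem \ref{thm:main} therefore holds in every dimension.
Our argument for part 2 requires $2/d>1/2$, which is the restriction $d\le3$.

The constant in \eqref{eqn:mean} depends on $\rho_L$ and $\rho_U$, and we have
not treated maximization over all $\rho>0$. Nor does the bound imply that a badly
chosen fixed range is harmless at practical sample sizes. The simulations of
\citet{Kaufman2013} show that the resulting bias can be severe.

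We have also kept to the setting of their theorem: an exact likelihood, a known
mean, no measurement error and known smoothness. The separate result for tapered
likelihoods in their supplement is not considered here. Known smoothness is
essential to our approach, because the ratio of two Mat\'ern spectral densities
with different values of $\nu$ does not tend to one at high frequencies. For that
problem we refer to \citet{Simas2026} and \citet{Castruccio2026}.

\begin{thebibliography}{14}

\bibitem[{Avron et~al.(2017)}]{Avron2017}
\textsc{Avron, H.}, \textsc{Kapralov, M.}, \textsc{Musco, C.}, \textsc{Musco, C.},
\textsc{Velingker, A.} \& \textsc{Zandieh, A.} (2017).
\newblock Random Fourier features for kernel ridge regression: approximation
bounds and statistical guarantees.
\newblock In \textit{Proc. 34th Int. Conf. Mach. Learn.} arXiv:1804.09893.

\bibitem[{Bachoc(2020)}]{Bachoc2020}
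\textsc{Bachoc, F.} (2020).
\newblock Asymptotic analysis of maximum likelihood estimation of covariance
parameters for Gaussian processes: an introduction with proofs.
\newblock arXiv:2009.07002.

\bibitem[{Castruccio(2026)}]{Castruccio2026}
\textsc{Castruccio, S.} (2026).
\newblock Efficient estimation for Gaussian fields under infill asymptotics: a
unified theory.
\newblock arXiv:2612.19977.

\bibitem[{Du et~al.(2009)}]{Du2009}
\textsc{Du, J.}, \textsc{Zhang, H.} \& \textsc{Mandrekar, V.~S.} (2009).
\newblock Fixed-domain asymptotic properties of tapered maximum likelihood
estimators.
\newblock \textit{Ann. Statist.} \textbf{37}, 3330--3361.

\bibitem[{Horn \& Johnson(1985)}]{Horn1985}
\textsc{Horn, R.~A.} \& \textsc{Johnson, C.~R.} (1985).
\newblock \textit{Matrix Analysis}.
\newblock Cambridge: Cambridge University Press.

\bibitem[{Ibragimov \& Rozanov(1978)}]{Ibragimov1978}
\textsc{Ibragimov, I.~A.} \& \textsc{Rozanov, Y.~A.} (1978).
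\newblock \textit{Gaussian Random Processes}.
\newblock New York: Springer.

\bibitem[{Kaufman \& Shaby(2013)}]{Kaufman2013}
\textsc{Kaufman, C.~G.} \& \textsc{Shaby, B.~A.} (2013).
\newblock The role of the range parameter for estimation and prediction in
geostatistics.
\newblock \textit{Biometrika} \textbf{100}, 473--484. arXiv:1108.1851.

\bibitem[{Li(2022)}]{Li2022}
\textsc{Li, C.} (2022).
\newblock Bayesian fixed-domain asymptotics for covariance parameters in a
Gaussian process model.
\newblock \textit{Ann. Statist.} \textbf{50}, 3334--3363. arXiv:2010.02126.

\bibitem[{Li \& Yau(1983)}]{LiYau1983}
\textsc{Li, P.} \& \textsc{Yau, S.-T.} (1983).
\newblock On the Schr\"odinger equation and the eigenvalue problem.
\newblock \textit{Commun. Math. Phys.} \textbf{88}, 309--318.

\bibitem[{Simas \& Wallin(2026)}]{Simas2026}
\textsc{Simas, A.~B.} \& \textsc{Wallin, J.} (2026).
\newblock Local asymptotic normality for spectral-tail likelihoods under
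fixed-domain sampling.
\newblock arXiv:2610.09105.

\bibitem[{Stein(1999)}]{Stein1999}
\textsc{Stein, M.~L.} (1999).
\newblock \textit{Interpolation of Spatial Data: Some Theory for Kriging}.
\newblock New York: Springer.

\bibitem[{Wang \& Loh(2011)}]{Wang2011}
\textsc{Wang, D.} \& \textsc{Loh, W.-L.} (2011).
\newblock On fixed-domain asymptotics and covariance tapering in Gaussian random
field models.
\newblock \textit{Electron. J. Statist.} \textbf{5}, 238--269.

\bibitem[{Ying(1991)}]{Ying1991}
\textsc{Ying, Z.} (1991).
\newblock Asymptotic properties of a maximum likelihood estimator with data from
a Gaussian process.
\newblock \textit{J. Multivariate Anal.} \textbf{36}, 280--296.

\bibitem[{Zhang(2004)}]{Zhang2004}
\textsc{Zhang, H.} (2004).
\newblock Inconsistent estimation and asymptotically equal interpolations in
model-based geostatistics.
\newblock \textit{J. Am. Statist. Assoc.} \textbf{99}, 250--261.

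\end{thebibliography}

\end{document}
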